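\documentclass[amsmath,amssymb,aps,a4paper,10pt]{revtex4}

\begin{document}

\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\geff}{\gamma_{\rm eff}}

\title{\Large\bf Global Scaling Attractors in Einstein-Aether Models
with Power-law-like Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In Einstein-Aether theory, the potential of a scalar field can depend on the
expansion of the aether. For the power-law-like potential truncated at second
order in the expansion, Wei, Yan and Zhou found no scaling attractor without
interaction, and no accelerated one for ordinary matter with four standard
interactions. We study the global evolution of these models at any order of the
potential, for a positive exponent $n$ and non-negative couplings beyond second
order. Without interaction, there is a scaling attractor which lies outside the
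variables used before. For the quartic model with pressureless matter and a
subcritical negative coupling, it attracts almost every solution. We then
include the interaction $Q=-\alpha\rho\dot\phi/\phi$, $\alpha>0$, and obtain
necessary and sufficient conditions for the scaling point to attract
\emph{every} expanding solution with matter. With pressureless matter or
radiation, this global attractor can have any matter fraction $0<\Omega_m<1$
and, independently, any deceleration parameter $-1<q<0$. Beyond the critical
coupling the Hubble parameter diverges instead, in finite time if $n>4$. The
proofs rest on an exact virial identity.
\end{abstract}

\maketitle

%======================================================================
\section{Introduction}\label{sec1}

Einstein-Aether (\AE) theory~\cite{JM} adds a dynamical unit time-like vector
$u^a$ to General Relativity (GR). This vector breaks local boost invariance and
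supplies a new scalar, its expansion $\theta=\nabla_a u^a$. Donnelly and
Jacobson~\cite{DJ} pointed out that the potential $V$ of a scalar field $\phi$
may then depend on $\theta$.

The cosmology of such models has been studied by many authors. Exact solutions
for exponential-like potentials were given in~\cite{Barrow}, and their stability
was examined in~\cite{SAC}. Wei, Yan and Zhou~\cite{WYZ} introduced the
power-law-like potential considered here. For its harmonic special case without
a fluid, a center manifold analysis in~\cite{AHC} showed that a de~Sitter point
is a sink only from a critical coupling onwards. Critical points and their local
stability for more general potentials were obtained in~\cite{PPBB,Pal}. In GR,
global theorems are available for monomial potentials. For $V\propto\phi^n$ with
even $n$ and a non-interacting fluid of barotropic index $\gamma$, Alho, Hell and
Uggla~\cite{AHU} proved that the fluid dominates at late times if
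$\gamma<2n/(n+2)$, and that the field dominates if $\gamma>2n/(n+2)$ (see
also~\cite{Turner}). A friction-like interaction, which can give accelerated
attractors, was added in~\cite{ABM}. We know of no corresponding global theorem
for the \AE{} models with power-law-like potential.

In a flat Friedmann-Robertson-Walker universe, $\theta=3H=3\dot a/a$. Let matter
have density $\rho$ and pressure $(\gamma-1)\rho$, with $0<\gamma<2$, and let it
gain energy from the field at the rate $Q$. In units with $8\pi G=1$, the field
equations are~\cite{DJ,WYZ}
\begin{eqnarray}
&&\tfrac13\theta^2=\tfrac12\dot\phi^2+V-\theta V_\theta+\rho\,,\qquad
\tfrac23\dot\theta+\dot V_\theta=-(\dot\phi^2+\gamma\rho)\,,\label{grav}\\
&&\ddot\phi+\theta\dot\phi+V_\phi=-Q/\dot\phi\,,\qquad
\dot\rho+\gamma\theta\rho=Q\,,\label{matter}
\end{eqnarray}
where a variable used as a subscript denotes a partial derivative. The
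power-law-like potential of order $m\geq2$ is
\be{pot}
V(\theta,\phi)=V_0\phi^n+\sum_{r=1}^m\mu_r\theta^r\phi^{n(2-r)/2}\,.
\ee
We leave $\mu_1$ arbitrary, and assume
\be{hyp}
n>0\,,\qquad V_0>0\,,\qquad \kappa\equiv1+3\mu_2>0\,,\qquad
\mu_r\geq0\ \ (r\geq3)\,,
\ee
with $\mu_m>0$ if $m\geq3$. Only expanding universes are considered. The matter
fraction is $\Omega_m=3\rho/\theta^2$, and the deceleration parameter is
$q=-1-3\dot\theta/\theta^2$.

Motivated by the coincidence problem, Ref.~\cite{WYZ} asked whether these models
have scaling attractors, at which matter and dark energy keep a fixed ratio. For
$m=2$ and $Q=0$, it concluded that the only attractors are de~Sitter points. For
four familiar forms of $Q$ it found scaling points, but none accelerates if
$\gamma>2/3$. Higher orders $m$ and other interactions were left open.

Here we treat every order $m$, with the interaction
\be{Q}
Q=\left(\eta-\frac{\alpha}{\phi}\right)\rho\,\dot\phi\,,\qquad \alpha\geq0\,.
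\ee
This contains $Q=0$ and the first interaction of~\cite{WYZ}. For $\gamma=1$ it
describes particles of mass proportional to $\phi^{-\alpha}e^{\eta\phi}$. The
idea that a power-law mass and a power-law potential lead to scaling is taken
from Anderson and Carroll~\cite{AC}, who worked in GR with an inverse power-law
potential and assumed that the field sits at the minimum of its effective
potential. The tracking of a minimum induced by the Hubble rate is also known
for test fields~\cite{DRT,ENT}. We make no tracking assumption, and determine
what happens for arbitrary initial data. Two cases must be distinguished:
\begin{itemize}
\item[(A)] $\alpha>0$ or $m\geq3$. The equations are singular at $\phi=0$. We
take $\phi>0$, and $n$ is any positive real number.
\item[(B)] $\alpha=0$ and $m=2$, as in~\cite{WYZ}. The field can cross zero, so
we take $n/2$ to be an integer and $\phi\in\mathbb R$. If $n/2$ is odd, we use
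$\phi\to-\phi$ to arrange $\mu_1\leq0$.
\end{itemize}
The main result is that in Case (A) a scaling point attracts all solutions with
$\rho>0$, exactly under the conditions (\ref{iff}) below. We write
\be{abbr}
p\equiv\frac n2\,,\qquad \delta\equiv\frac\alpha p\,,\qquad
\geff\equiv\frac{n\gamma}{n+\alpha}=\frac{2\gamma}{2+\delta}\,,
\ee
and $c$, $C$ denote positive constants which may change from line to line.

%======================================================================
\section{The universe with the scalar field alone}\label{sec2}

We begin with the de~Sitter points, which are already present for $\rho=0$. We
keep $\rho\geq0$ in the formulae for later use. For $\phi>0$, set
$z\equiv\theta/\phi^p$. Then $\theta^2/3+V=\phi^nf(z)$, where
\be{f}
f(z)=V_0+\mu_1z+\frac\kappa3z^2+\sum_{r\geq3}\mu_rz^r\,,\qquad
f_{zz}\geq\frac{2\kappa}3\,.
\ee
The Friedmann equation becomes
\be{E}
\tfrac12\dot\phi^2+\rho=\phi^nE(z)\,,\qquad
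E\equiv zf_z-f=-V_0+\frac\kappa3z^2+\sum_{r\geq3}(r-1)\mu_rz^r\,.
\ee
The increasing function $E$ has one positive zero $z_0$, so $z\geq z_0$. The
second of Eqs.~(\ref{grav}) says that
\be{L}
L\equiv\tfrac23\theta+V_\theta=\phi^pf_z(z)\qquad\text{obeys}\qquad
\dot L=-(\dot\phi^2+\gamma\rho)\leq0\,.
\ee
Up to normalization, $L$ is the adiabatic invariant which was used
in~\cite{EJMN} to estimate averaged expansion laws in Galileon theories.

Since $(f/z)_z=E/z^2$, the function $f/z$ is smallest at $z_0$, where it equals
$f_z$. Hence
\be{muc}
\Delta\equiv f_z(z_0)=\frac{f(z_0)}{z_0}=\mu_1+\mu_c\,,\qquad
\mu_c\equiv\min_{z>0}\Big(\frac{V_0}z+\frac\kappa3z
+\sum_{r\geq3}\mu_rz^{r-1}\Big)\,,
\ee
and the convexity of $f$ gives
\be{bound}
L\geq\Delta\,|\phi|^p\,.
\ee
For $m=2$ we have $\mu_c=2\sqrt{\kappa V_0/3}=2\kappa z_0/3$. In Case (B),
$\theta\geq z_0|\phi|^p$ and $L=2\kappa\theta/3+\mu_1\phi^p$ for either sign of
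$\phi$. So Eq.~(\ref{bound}) still holds, and if $\Delta>0$ then $L/\theta$ lies
between two positive constants.

By Eqs.~(\ref{L}) and (\ref{bound}), $\phi$ is bounded to the future whenever
$\Delta>0$. The de~Sitter points of~\cite{WYZ} lie at $1/\phi=0$. Therefore,
\emph{for $n>0$ and $\mu_1>-\mu_c$ no solution approaches the de~Sitter points,
with or without matter.} They have a zero eigenvalue, so the linear analysis
of~\cite{WYZ} could not decide this. For $n=m=2$, the value of $\mu_c$ agrees
with~\cite{DJ,AHC}.

%======================================================================
\section{Including matter}\label{sec3}

From now on $\rho>0$. By Eqs.~(\ref{matter}) and (\ref{Q}), the scale factor can
be normalized so that
\be{rho}
\rho=a^{-3\gamma}\phi^{-\alpha}e^{\eta\phi}\,.
\ee
In Case (B), powers with exponent $\pm\alpha$ are read as $1$, and terms
proportional to $\alpha$ are absent. Because $L_\theta\geq2\kappa/3$, we can use
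$L$ in place of $\theta$. The Legendre transform
$\mathcal G(L,\phi)\equiv\theta L-\theta^2/3-V$ satisfies $\mathcal G_L=\theta$
and $\mathcal G_\phi=-V_\phi$. The field equations become
\be{sys}
\rho=\mathcal G-\tfrac12\dot\phi^2\,,\qquad
\dot L=-(\dot\phi^2+\gamma\rho)\,,\qquad
\ddot\phi+\theta\dot\phi=\mathcal G_\phi+\Big(\frac\alpha\phi-\eta\Big)\rho\,.
\ee
For the potential (\ref{pot}),
$\mathcal G(\lambda^pL,\lambda\phi)=\lambda^{2p}\mathcal G(L,\phi)$ for
$\lambda>0$, and hence
\be{euler}
p\,\theta L+\phi\,\mathcal G_\phi=2p\,\mathcal G\,.
\ee
In the rest of this section we assume $\mu_1>-\mu_c$, so that $L>0$.

\subsection{The autonomous system and its critical points}\label{sec3a}

We introduce the variables
\be{var}
\ep\equiv L^{1/p}\,,\quad X\equiv\frac\phi\ep\,,\quad
v\equiv\frac{\dot\phi}L\,,\quad R\equiv\frac\rho{L^2}\,,\quad
\sigma\equiv v^2+\gamma R\,,
\ee
and write $\mathcal G=L^2g(X)$ and $\theta=L\,\Theta(X)$. Then $R=g-v^2/2$, and
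Eq.~(\ref{euler}) gives $\Theta=2g-Xg_X/p$. Let a prime denote $d/d\tau$, where
$d\tau=(L/\ep)\,dt$. Eqs.~(\ref{sys}) take the form
\be{aut}
X'=v+\frac{\ep\sigma X}p\,,\qquad
v'=g_X+\frac{\alpha R}X+\ep\big[(\sigma-\Theta)v-\eta R\big]\,,\qquad
\ep'=-\frac{\sigma\ep^2}p\,.
\ee
On the boundary $\ep=0$, this system conserves
\be{Z}
Z\equiv X^\alpha R=W(X)-\tfrac12X^\alpha v^2\,,\qquad W\equiv X^\alpha g\,,
\ee
and its critical points are given by $v=0$, $W_X=0$. For $\ep>0$,
Eq.~(\ref{rho}) gives
\be{Za}
Z=a^{-3\gamma}L^{-2-\delta}e^{\eta\phi}\,.
\ee

In Case (A), $X=f_z^{-1/p}$ decreases from $\Delta^{-1/p}$ to $0$ as $z$ runs
from $z_0$ to $\infty$. Moreover,
\be{gA}
g=\frac E{f_z^2}\,,\qquad \Theta=\frac z{f_z}\,,\qquad
W=\frac E{f_z^{2+\delta}}\,,\qquad
\frac{dW}{dz}=-\frac{f_{zz}\,h(z)}{f_z^{3+\delta}}\,,
\ee
where
\be{h}
h(z)\equiv(2+\delta)E-zf_z=-(2+\delta)V_0-\mu_1z+\frac{\delta\kappa}3z^2
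+\sum_{r\geq3}\big[(1+\delta)r-2-\delta\big]\mu_rz^r\,.
\ee
As $X\to0$, both $g$ and $\Theta$ have finite limits, and $W\to0$ because
$\alpha>0$ or $m\geq3$. The coefficients of $z^2,\dots,z^m$ in $h$ are
non-negative and not all zero. By Descartes' rule of signs, $h$ has exactly one
positive root $z_*$, and it is simple. Since $h(z_0)=-z_0\Delta$, we have
$z_*>z_0$ precisely when $\mu_1>-\mu_c$. Thus there is a single critical point
S, which is a non-degenerate global maximum of $W$.

In Case (B), $\Theta=3(1-\mu_1X^p)/(2\kappa)>0$ and
\be{gB}
W=g=\frac{3(1-\mu_1X^p)^2}{4\kappa}-V_0X^{2p}\,,\qquad
g_X=-\frac{3p}{2\kappa}X^{p-1}\big[\mu_1+(\mu_c^2-\mu_1^2)X^p\big]\,.
\ee
If $\mu_1<0$, there is again a non-degenerate global maximum S. For even $p$ it
has two mirror copies, which we do not distinguish. If $p\geq2$ or $\mu_1=0$,
there is also a critical point M at $X=0$.

The critical points are listed in Table~\ref{tab1}. They all have $\phi=0$, so
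they lie at infinity in the variable $1/\phi$ used in~\cite{WYZ}. We mark values
at S by a star. From $W_X=0$ we have $X_*g_{X*}=-\alpha g_*$, and so
$\Theta_*=(2+\delta)g_*$ and $\sigma_*=\gamma g_*$.

\begin{table}[htbp]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c}
\hline\hline
~Case~ & ~Label~ & Location ($v=\ep=0$) & Existence & $\Omega_m$\\
\hline
(A) & S & $h(z_*)=0$ & $\mu_1>-\mu_c$ & $3E(z_*)/z_*^2$\\
(B) & S & ~$X^p=-\mu_1/(\mu_c^2-\mu_1^2)$~ & $-\mu_c<\mu_1<0$ &
~$\kappa\,(1-\mu_1^2/\mu_c^2)$~\\
(B) & M & $X=0$ & ~$p\geq2$ or $\mu_1=0$~ & $\kappa$\\
\hline\hline
\end{tabular}
\end{center}
\caption{\label{tab1} Late-time critical points of the system (\ref{aut}), with
$\Omega_m=3g/\Theta^2$.}
\end{table}

In both cases, $X$, $v$, $R$, $\sigma$ and $\Theta$ are bounded by constants
which depend only on the parameters. Also, each set $\{Z\geq c\}$ is a compact
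subset of the $(X,v)$ plane on which Eqs.~(\ref{aut}) are smooth.

\subsection{The late-time limit}\label{sec3b}

We first show that every solution exists for all future times. Since
$\dot L=-\sigma L^2$ and $\theta=\Theta L$, on a finite interval of $t$ the
quantity $L$ stays between positive constants and $a$ is bounded. By
Eq.~(\ref{Za}), $Z\geq c$ there. So the solution stays in a compact set and can
be continued. In particular, $\phi$ never reaches zero in Case (A).

Next, suppose that $L\to L_\infty>0$. As $\sigma\geq\gamma g$, the integral
$\int g\,dt$ converges. Since $\dot X$ is bounded, $g(X(t))$ is uniformly
continuous, and hence $g\to0$. Thus $\dot\phi\to0$ and $\rho\to0$. On the other
hand, Eqs.~(\ref{sys}) and (\ref{euler}) give
\[
\frac d{dt}(a^3L)=a^3\Big[(2-\gamma)\rho-\frac{\phi\,\mathcal G_\phi}p\Big]\,,
\qquad
\frac d{dt}(a^3\phi\dot\phi)
=a^3\big[\dot\phi^2+\phi\,\mathcal G_\phi+(\alpha-\eta\phi)\rho\big]\,.
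\]
The potential cancels in the combination $P\equiv pL+\phi\dot\phi$. This yields
the exact virial identity
\be{virial}
\frac d{dt}(a^3P)=a^3\big[\dot\phi^2+(b-\eta\phi)\rho\big]\,,\qquad
b\equiv p\,(2+\delta-\gamma)\,.
\ee
Under our supposition $P\to pL_\infty>0$, so $|d\ln(a^3P)/dt|\leq C|\dot L|$ at
late times. Then $a$ is bounded, and Eq.~(\ref{rho}) gives $\rho\geq c$, which is
a contradiction.

Therefore $L\to0$. Since $(1/\ep)'=\sigma/p$ is bounded, every solution
satisfies
\be{div}
\ep\to0\,,\qquad \tau\to\infty\,,\qquad \int^\infty\ep\,d\tau=\infty\,.
\ee

\subsection{Stability of the critical points}\label{sec3c}

The critical points are not hyperbolic, so we use Eq.~(\ref{virial}) instead of
linearization. Choose $\ep_0$ so that $|\ep Xv|\leq p/2$ whenever
$\ep\leq\ep_0$. In this region define
\be{M}
\mathcal M\equiv Ze^{-\eta\phi}\Big(1+\frac{\ep Xv}p\Big)^{-\gamma}
=\Big(\frac{a^3P}p\Big)^{-\gamma}L^{-b/p}\,.
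\ee
Differentiating the last expression with Eqs.~(\ref{L}) and (\ref{virial}), we
obtain
\be{dM}
(\ln\mathcal M)'=k\,\ep v^2
+\gamma\ep^2X\,\frac{v(v^2+bR)+p\eta R}{p\,(p+\ep Xv)}\,,
\ee
where
\be{k}
k\equiv\frac{b-\gamma}p=(2+\delta)\Big(1-\frac{n+2}{2n}\,\geff\Big)\,.
\ee
The last term of Eq.~(\ref{dM}) is bounded in size by $C\ep^2\sigma$, that is, by
$C|\ep'|$. Also $\ln\mathcal M=\ln Z+O(\ep)$. Hence, if $\ep(\tau_1)\leq\ep_0$
and $\tau_2\geq\tau_1$,
\be{key}
\left|\,\ln\frac{Z(\tau_2)}{Z(\tau_1)}
-k\int_{\tau_1}^{\tau_2}\ep v^2\,d\tau\right|\leq C\ep(\tau_1)\,,
\ee
with the same $C$ for all solutions. As $Z$ is bounded above, it tends to a limit
$Z_\infty\geq0$, whatever the sign of $k$.

Let $k>0$. Then Eq.~(\ref{key}) gives
\be{lower}
Z(\tau_2)\geq Z(\tau_1)\,e^{-C\ep(\tau_1)}\,,\qquad Z_\infty>0\,,\qquad
\int^\infty\ep v^2\,d\tau<\infty\,.
\ee
Since S is a strict local maximum of $Z$ and $\ep$ decreases, the first
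inequality shows that S is Lyapunov stable.

Suppose that the compact level set $Z=Z_\infty$ contains no critical point. On
each orbit of the boundary system in this set we have $\int_0^1v^2d\tau>0$,
because $v\equiv0$ only at a critical point. By compactness these integrals have
a positive lower bound. Our solution approaches this level set while $\ep\to0$.
By continuous dependence on initial data, it therefore satisfies
$\int_\tau^{\tau+1}v^2d\tau\geq c$ for all large $\tau$. Since $\ep$ is
monotonic, Eq.~(\ref{div}) then gives $\int^\infty\ep v^2d\tau=\infty$, contrary
to Eq.~(\ref{lower}).

So, \emph{if $k>0$, then $Z_\infty$ is the value of $W$ at one of the points in
Table~\ref{tab1}.} If this value is the maximum of $W$, Eq.~(\ref{Z}) shows that
the solution converges to the corresponding point.

\subsection{A conserved area}\label{sec3d}

To measure sets of exceptional solutions, we use the analogue of the canonical
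measure of~\cite{GHS}. Through Eq.~(\ref{rho}), regard $a$ as a function of
$(\phi,\dot\phi,L)$. In these coordinates the flow (\ref{sys}) has divergence
\[
-\theta-\gamma\theta+\Big(\eta-\frac\alpha\phi\Big)\dot\phi
=-\frac d{dt}\ln\frac{a^3}\rho\,.
\]
It therefore preserves the measure $(a^3/\rho)\,d\phi\,d\dot\phi\,dL$. Let
$\Pi\equiv a^3\dot\phi$. At fixed $\phi$ and $L$ we have
$\partial\Pi/\partial\dot\phi=a^3|\dot L|/(\gamma\rho)>0$, so the flux of this
measure through a surface of constant $L$ is $\gamma\,d\phi\,d\Pi$. Thus a family
of solutions occupies the same area in the $(\phi,\Pi)$ plane on each such
surface that it crosses. If an upper bound for this area tends to zero as
$L\to0$, the initial data of the family have Lebesgue measure zero. The words
``almost every'' below refer to this measure.

Let $k<0$. For an integer $j$, consider the solutions with $Z\geq1/j$ for all
$L\leq1/j$. They have $|\phi|\leq CL^{1/p}$ and, by Eq.~(\ref{Za}),
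$|\Pi|\leq C_jL^{1-(2+\delta)/\gamma}$. Their area is at most
$C_jL^{-k/\gamma}$, which tends to zero. Taking the union over $j$, we find that
\emph{if $k<0$, then $Z\to0$ for almost every solution.}

\subsection{The expansion law at the scaling point}\label{sec3e}

Consider a solution which converges to S. From $\dot L=-\sigma L^2$ we get
$Lt\to1/(\gamma g_*)$. With $\theta=\Theta L$ and Eq.~(\ref{Za}), this gives
\be{law}
Ht\to\frac2{3\geff}\,,\qquad a\,t^{-2/(3\geff)}\to{\rm const}>0\,.
\ee
The convergence of $q$ needs a further argument, because
\be{qX}
\frac{1+q}3=\frac\sigma\Theta-\frac{\Theta_X}{\Theta^2}\,\frac{X'}\ep\,,
\ee
so that small oscillations of $X$ are magnified by $1/\ep$. We now show that
$X'=o(\ep)$ if $k>2\gamma/p$.

Write $u=(X,v)$, and let $J$ be the Jacobian of the boundary system at S. Its
eigenvalues are $\pm i\omega$, with $\omega^2=-X_*^{-\alpha}W_{XX}(X_*)>0$.
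Since $J$ is invertible, we can choose $u_1$ and $u_2$ successively so that
$\bar u(\ep)=(X_*,0)+\ep u_1+\ep^2u_2$ solves Eqs.~(\ref{aut}) up to $O(\ep^3)$.
By the first of these equations, the $v$ component of $u_1$ is $-\sigma_*X_*/p$.
The difference $\xi=u-\bar u(\ep)$ obeys
\be{xi}
\xi'=F_0(\xi)+\ep B(\xi,\ep)\,\xi+O(\ep^3)\,,
\ee
where $F_0$ is the boundary vector field centered at S, and $B$ is a smooth
matrix. The trace of $B_0\equiv B(0,0)$ is the coefficient of $\ep$ in
$\partial X'/\partial X+\partial v'/\partial v$, evaluated at $\bar u$. Thus
\[
{\rm tr}\,B_0=\frac{(1-\alpha)\gamma g_*}p
+\Big[\frac{\alpha\gamma g_*}p+(\gamma-2-\delta)g_*\Big]=-kg_*\,.
\]

The function $Y(\xi)\equiv W_*-Z\big((X_*,0)+\xi\big)$ is conserved by $F_0$, and
its quadratic part $Y_2$ is positive definite. In linear coordinates with
$Y_2=|\xi|^2/2$, the matrix $J$ generates rotations. In these coordinates the
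quadratic form $\nabla Y_2\cdot B_0\xi-({\rm tr}\,B_0)Y_2$ is traceless, so it
equals $\nabla Y_1\cdot J\xi$ for some quadratic form $Y_1$. As $\xi\to0$ and
$\ep\to0$, the function $\tilde Y\equiv Y-\ep Y_1$ is comparable to $|\xi|^2$,
and Eq.~(\ref{xi}) gives
\[
\tilde Y'=-\ep\,[kg_*+o(1)]\,\tilde Y+O(\ep^3|\xi|)\,.
\]
For $y\equiv\tilde Y/\ep^2$ and $k>2\gamma/p$, it follows that at late times
\[
y'=-\ep\Big[\Big(k-\frac{2\gamma}p\Big)g_*+o(1)\Big]y+O(\ep^2\sqrt y\,)
\leq-c\,\ep y+C\ep^3\,.
\]
By Eq.~(\ref{div}), $y\to0$. Hence $\xi=o(\ep)$, and $X'=v+\ep\sigma X/p=o(\ep)$.
Rewriting the condition $k>2\gamma/p$ and using Eq.~(\ref{qX}), we conclude that
\be{q}
q\to\frac32\geff-1\qquad\text{if}\qquad \geff<\frac{2n}{n+6}\,.
\ee

%======================================================================
\section{The attractors with and without interaction}\label{sec4}

\subsection{Case (A) $\alpha>0$ or $m\geq3$}\label{sec4a}

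The point S exists only for $\mu_1>-\mu_c$, and it is then the only critical
point in Table~\ref{tab1}. If $k>0$, Sec.~\ref{sec3c} shows that it is stable and
that $Z_\infty=W_*$ for every solution. If $k=0$, Eq.~(\ref{key}) shows that no
solution starting with $\ep\leq\ep_0$ and $Z<W_*e^{-C\ep}$ converges to S. Such
data occur arbitrarily close to S. If $k<0$, Sec.~\ref{sec3d} shows that the
basin of S has measure zero. With Eq.~(\ref{k}), we have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{In Case (A), under the assumptions (\ref{hyp})
and for any $\eta$, the scaling point S exists and attracts every expanding
solution with $\rho>0$ if and only if}
\be{iff}
\mu_1>-\mu_c\qquad\text{and}\qquad \gamma<\frac{2(n+\alpha)}{n+2}\,.
\ee
\emph{In that case S is stable, and every such solution exists for all future
times and satisfies $\Omega_m\to3E(z_*)/z_*^2$ as well as Eqs.~(\ref{law}) and
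(\ref{q}).}
\medskip

For $m\geq3$, this gives a global scaling attractor even with $Q=0$. For
$\alpha>0$, it allows acceleration with ordinary matter. Indeed, take $n\geq3$
and $\alpha>(3\gamma/2-1)n$. Then $\geff<2/3\leq2n/(n+6)$, so the second
condition in (\ref{iff}) and the condition in (\ref{q}) both hold, and $q$ has a
negative limit. For $\gamma=1$ or $4/3$, varying $\alpha$ gives every limit in
$(-1,0)$.

The matter fraction can be chosen independently. For $m=2$, Eqs.~(\ref{E}) and
(\ref{h}) give
\be{design}
\Omega_m\to\kappa-\frac{3V_0}{z_*^2}\,,\qquad
\mu_1=\frac{\delta\kappa}3z_*-\frac{(2+\delta)V_0}{z_*}\,.
\ee
As $\mu_1$ increases from $-\mu_c$ to $\infty$, $z_*$ increases from $z_0$ to
$\infty$, and the limit of $\Omega_m$ runs through $(0,\kappa)$. So, with
$\mu_2=0$, \emph{every pair $0<\Omega_m<1$, $-1<q<0$ is realized by a global
attractor, for pressureless matter as well as for radiation.} In GR, where all
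$\mu_r$ vanish, the two limits are instead tied by $\Omega_m=\geff/\gamma$.

As an example, take
\be{ex}
V=\phi^4-\tfrac12\theta\phi^2\,,\qquad Q=-6\rho\,\dot\phi/\phi\,,\qquad
\gamma=1\,.
\ee
Here $\mu_c=2/\sqrt3$, $h=z^2+z/2-5$, $z_*=2$ and $\geff=2/5$. Every expanding
solution with $\phi>0$ and $\rho>0$ has $\Omega_m\to1/4$, $q\to-2/5$, and
asymptotically $a\propto t^{5/3}$.

\subsection{Case (B) $\alpha=0$ and $m=2$}\label{sec4b}

This is the model of~\cite{WYZ} with $Q=0$ or $Q=\eta\rho\dot\phi$. Let $k>0$,
namely $\gamma<2n/(n+2)$. If $\mu_1\geq0$, the only critical point is M. It is the
maximum of $g$, so it attracts all solutions. For $\mu_1=\mu_2=\eta=0$, this is
the fluid-dominated case of the theorem in~\cite{AHU}.

Now let $-\mu_c<\mu_1<0$. For $p=1$, the only critical point is S, and it
attracts all solutions. For $p\geq2$, either the solution converges to S or
$Z_\infty=g(0)<g_*$. By Eq.~(\ref{lower}), the second possibility is excluded on
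the open set where $\ep<\ep_0$ and $Z>g(0)e^{C\ep}$. So S is asymptotically
stable. We show next that the second possibility has measure zero when $p$ is
even and $\eta=0$.

The first step is to prove that $Z_\infty=g(0)$ implies $X\to0$. Fix
$0<x_0<|X_*|$. In the strip $|X|\leq x_0$, Eq.~(\ref{gB}) gives $Xg_X>0$ for
$X\neq0$, and hence $g\geq g(0)$. Let $K(\tau)\equiv\int_\tau^\infty\ep v^2d\tau$.
For $\eta=0$, the last term in Eq.~(\ref{dM}) is bounded in size by
$C\ep^2|v|\leq k\ep v^2/2+C\ep^3$. Since $\sigma\geq\gamma Z\geq c$, we have
$\int_\tau^\infty\ep^3d\tau\leq C\ep^2$. Integrating Eq.~(\ref{dM}) from $\tau$ to
infinity therefore gives
\[
\ln\frac{g(0)}Z\geq\frac k2K-C\ep|v|-C\ep^2\,.
\]
In the strip $Z\geq g(0)-v^2/2$, so the left side is at most $Cv^2$. Thus, at
late times,
\be{speed}
v^2\geq cK-C\ep^2\qquad\text{whenever}\quad|X|\leq x_0\,.
\ee

Outside the strip, the level set $Z=g(0)$ consists of two arcs which contain no
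critical point and meet $|X|=x_0$ transversally. By continuous dependence, each
late excursion from the strip has a duration between two positive constants, and
it contributes at least $c\,\ep$ to $\int\ep v^2d\tau$. Suppose that there are
infinitely many excursions. Let them start at the times $\tau_i$, and write
$\ep_i$, $K_i$ for the values there. Then
\[
K_i\geq K_i-K_{i+1}\geq c\,\ep_i\,.
\]
For large $i$, we have $\ep\leq2\ep_i$ on the interval
$[\tau_i-\ep_i^{-3/4},\tau_i]$, because $(1/\ep)'$ is bounded. On this interval,
Eqs.~(\ref{aut}) and (\ref{speed}) give $|X'|\geq c\sqrt{K_i}$ while $X$ is in the
strip. The passage through the strip which ends at $\tau_i$ therefore lasts at
most $C/\sqrt{K_i}=O(\ep_i^{-1/2})$, which is much shorter than the interval.
Consequently $\tau_i-\tau_{i-1}\leq C/\sqrt{K_i}$, and
\[
\int^\infty\ep\,d\tau\leq C\sum_i\frac{\ep_i}{\sqrt{K_i}}
\leq C\sum_i\frac{K_i-K_{i+1}}{\sqrt{K_i}}
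\leq C\sum_i\big(\sqrt{K_i}-\sqrt{K_{i+1}}\,\big)<\infty\,.
\]
This contradicts Eq.~(\ref{div}). So the solution eventually stays in the strip.
As $x_0$ is arbitrary, $X\to0$.

The second step uses the conserved area. Once the solution stays in the strip,
$\phi\dot\Pi=a^3L^2Xg_X\geq0$. Unless $\phi\equiv0$, we also have
$d(\phi\Pi)/dt=a^3\dot\phi^2+\phi\dot\Pi>0$. If $\phi\Pi\geq0$ at such a time,
then $|\phi|$ increases from then on, contrary to $\phi\to0$. Hence $\phi\Pi<0$ at
all late times, and $|\Pi|$ does not increase. So there is an integer $j$ with
$|\Pi|\leq j$ for all $L\leq1/j$. The solutions with this property occupy an area
at most $CjL^{1/p}$, which tends to zero. By Sec.~\ref{sec3d}, they have measure
zero. We have proved the following.

\medskip
\noindent\textbf{Result 2.} \emph{In Case (B), let $-\mu_c<\mu_1<0$ and
$\gamma<2n/(n+2)$. For any $\eta$, the point S is an asymptotically stable
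scaling attractor, with}
\be{OmB}
\Omega_m\to1+3\mu_2-\frac{3\mu_1^2}{4V_0}\,,\qquad Ht\to\frac2{3\gamma}\,.
\ee
\emph{It attracts every expanding solution with $\rho>0$ if $n=2$. It attracts
almost every one if $n$ is a multiple of $4$ and $Q=0$.}
\medskip

The bound on $\gamma$ is sharp, by the same arguments as in Sec.~\ref{sec4a}. For
$n=2$, the value of $\Omega_m$ matches the shift of the aether coupling obtained
in~\cite{DJ} by integrating out the field. Result 2 corrects the conclusion
of~\cite{WYZ} that a scaling attractor needs an interaction. For instance, with
$V=\phi^4-\theta\phi^2$, pressureless matter and $Q=0$, almost every solution has
$\Omega_m\to1/4$.

\subsection{Beyond the critical coupling, $\mu_1<-\mu_c$}\label{sec4c}

Finally, let $\Delta<0$ and $\eta=0$ in Case (A). Now $L$ can change sign, so we
use Eqs.~(\ref{sys}) on the maximal future interval of existence. They give
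\be{force}
\dot\Pi=a^3\mathcal F\,,\qquad
\mathcal F=\frac{p\,\phi^nD(z)+\alpha\rho}\phi\,,\qquad
D\equiv zf_z-2f=-2V_0-\mu_1z+\sum_{r\geq3}(r-2)\mu_rz^r\,.
\ee
The function $D/z$ is increasing and equals $|\Delta|$ at $z_0$. Hence
$\mathcal F\geq p|\Delta|\theta\phi^{p-1}>0$, and $\Pi$ increases.

We first note that $\phi$ and $a$ cannot both be bounded above. If they were,
then $\rho\geq c$ by Eq.~(\ref{rho}), and $L$ would be bounded by Eqs.~(\ref{L})
and (\ref{bound}). As $\dot L\leq-c$, the interval of existence would be finite.
The bound on $L=\phi^pf_z$ gives $z^{m-1}\leq C\phi^{-p}$, and therefore
\[
c\,\phi^{-\alpha}\leq\rho\leq\phi^nE(z)\leq C\phi^{\,p(m-2)/(m-1)}\,.
\]
In Case (A) this keeps $\phi$ away from zero. The solution would stay in a
compact set for a finite maximal time, which is impossible.

Suppose that $\dot\phi\leq0$ at all times. Then $a\to\infty$ and $\Pi$ is bounded.
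Since $\rho\geq ca^{-3\gamma}$ and $\gamma<2$, we get
$\dot\phi^2=\Pi^2a^{-6}=o(\rho)$, so that eventually $\rho\geq\phi^nE/2$. The
polynomial $pD+\alpha E/2$ has degree $m$ and is positive on $[z_0,\infty)$.
Using also $z\sqrt E\leq Cz^m$, we find
\[
\mathcal F\geq\frac{c\,\phi^nz^m}\phi\geq\frac{c\,\theta\sqrt\rho}\phi
\geq c\,\theta a^{-3\gamma/2}\,.
\]
Thus $d\Pi/d(a^3)=\mathcal F/\theta\geq c\,(a^3)^{-\gamma/2}$, and
$\Pi\to\infty$, a contradiction. So $\dot\phi$ becomes positive, and it stays
positive.

From then on $\phi\geq c$. Since $L$ is bounded above, $z$ is bounded, and so is
$d\phi/d\nu=\dot\phi/\theta$, where $\nu\equiv\ln a^3$. If $\phi$ were bounded,
we would have $a\to\infty$ and $d\Pi/d(a^3)\geq c$. Then eventually
$\dot\phi\geq c$ and $d\phi/d\nu\geq c$, a contradiction. Hence $\phi\to\infty$,
and so $\nu\to\infty$. The variable $\chi\equiv\phi^{1-p}\dot\phi$ obeys
\[
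\frac{d\chi}{d\nu}=-\Big[1+\frac{p-1}\phi\,\frac{d\phi}{d\nu}\Big]\chi
+\frac{pD(z)+\alpha\rho\,\phi^{-n}}z\,.
\]
The bracket tends to $1$ and the last term is bounded, so $\chi$ is bounded.
Therefore $E(z)=\chi^2/(2\phi^2)+\rho\,\phi^{-n}\to0$. This gives $z\to z_0$, and
then $\chi\to p|\Delta|$. Differentiating $L=\phi^pf_z$ and using
$\dot L=o(\phi^n)$, we get $\dot z=o(\phi^p)$, and hence $\dot\theta=o(\theta^2)$.
The remaining time is finite exactly when $\int^\infty\phi^{1-p}d\phi$ converges.
We have proved the following.

\medskip
\noindent\textbf{Result 3.} \emph{In Case (A) with $\mu_1<-\mu_c$ and $\eta=0$,
every expanding solution with $\rho>0$ has}
\be{rip}
\phi\to\infty\,,\qquad \dot\phi\sim p|\Delta|\phi^{p-1}\,,\qquad
H\sim\frac{z_0}3\phi^p\to\infty\,,\qquad \Omega_m\to0\,,\qquad q\to-1\,.
\ee
\emph{Both $a$ and $H$ diverge in finite time if and only if $n>4$.}
\medskip

The last paragraph of the proof also applies in Case (B) to all data with
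$\phi>0$ and $\dot\phi>0$, since $\phi$ then stays away from zero automatically.
These solutions do approach a de~Sitter point of~\cite{WYZ}, but their Hubble
parameter grows without bound. For $n=2$ without a fluid, this growth was
observed in~\cite{AHC}.

%======================================================================
\section{Concluding remarks}\label{sec5}

We have studied the global evolution of the \AE{} models with the potential
(\ref{pot}). For $\mu_1>-\mu_c$ the field decays to zero, and the de~Sitter points
attract nothing. The second-order model has a scaling attractor without any
interaction. With a higher-order term, or with the interaction (\ref{Q}) and
$\alpha>0$, the scaling point attracts all solutions with matter exactly under
the conditions (\ref{iff}). With this interaction, the restriction $\gamma<2/3$
on accelerated scaling found in~\cite{WYZ} disappears. Some interaction is
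necessary for that, since $Q=0$ and a positive limit of $\Omega_m$ force
$H^2\propto a^{-3\gamma}$ asymptotically.

Several questions remain. First, we have not treated $n<0$, the evolution at
$\mu_1=-\mu_c$, or negative higher couplings, for which $f_{zz}$ can vanish.
Second, our description of Case (B) is less complete than that of Case (A). For
$n>2$, we have not determined the full basin of S when $n/2$ is odd or
$\eta\neq0$, and for $\mu_1<-\mu_c$ we have treated only an open set of data.
Third, all results concern flat homogeneous and isotropic solutions.
Inhomogeneous perturbations impose further bounds on the aether
couplings~\cite{DJ,SB}, and variable-mass matter can be unstable on small
scales~\cite{AC,BFT}. These effects, and the need for a long enough matter era,
have to be examined before the attractors found here can be offered as a
realistic answer to the coincidence problem.

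\end{document}
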